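# The Stokes operator with exponential weights on domains with cylindrical ends: optimal weights, H^∞-calculus and the exact decay rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ri and Farwig stated resolvent estimates, maximal regularity and exponential decay for the Stokes operator on $C^{1,1}$ cylinders with axial weight $e^{\beta z}$, for $\beta^2$ below the first positive Neumann eigenvalue of the cross-section. We prove that, after a shift, the operator has a bounded $H^\infty$-calculus whenever $\beta^2$ is not a positive Neumann eigenvalue. This set of weights is optimal. We also treat Lipschitz and $C^1$ domains with several ends, and Muckenhoupt weights in all variables. Finally, we determine the exact decay rate and locate the stability threshold within a factor of 4. For small $\beta$ the rate is better than the one previously stated. For dumbbell-shaped cross-sections, the previously stated decay is false.

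## 1. Introduction

### 1.1 Setting

Let $n\ge3$. The Lipschitz domain $\Omega\subset\mathbb R^n$ consists of a bounded part $\Omega_0$ and ends $\Omega_i=\Sigma_i\times(0,\infty)$, $1\le i\le m$. The ends have disjoint closures and are attached along $\Sigma_i\times\{0\}$, where $\Sigma_i\subset\mathbb R^{n-1}$ is a bounded Lipschitz domain. Each end has its own Cartesian coordinates $(y,z)$, in which we write $u=(u',u_n)$ and $\nabla=(\nabla',\partial_z)$. We put $z=0$ on $\Omega_0$.

For a cross-section $\Sigma$, let $0=\mu_0<\mu_1\le\mu_2\le\dots$ be the Neumann eigenvalues and $\alpha_0$ the first Dirichlet eigenvalue. One always has $\mu_1<\alpha_0$ [Fi].

Let $1<q,r<\infty$. We call a space $Y$ of functions on $\Omega$ *admissible* in the following cases.

- **(L)** $Y=L^q$ with $|1/q-1/2|\le 1/(2n)$.
- **(C)** $\Omega$ is $C^1$ and $Y=L^q$.
- **(W)** $\Omega$ is $C^{1,1}$ and $Y=L^q(w\,dx)$ with $w\in A_q(\mathbb R^n)$.
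- **(M)** $\Omega=\Sigma\times\mathbb R$ is $C^{1,1}$ and $Y=L^q(\mathbb R;L^r_\omega(\Sigma))$ with $\omega\in A_r(\mathbb R^{n-1})$.

For $b=(\beta_1,\dots,\beta_m)\in\mathbb R^m$, let $\psi_b=\beta_iz$ on $\Omega_i$ and $\psi_b=0$ on $\Omega_0$. Let $X=Y_b$ be the space with norm $\|e^{\psi_b}f\|_Y$. Its dual for the pairing $\langle f,g\rangle=\int f\cdot g$ is $X'=(Y')_{-b}$, and $Y'$ is admissible. Transposes $T^t$ refer to this pairing. The straight cylinder $\Sigma\times\mathbb R$ with weight $e^{\beta z}$, $z\in\mathbb R$, is the case $b=(\beta,-\beta)$.

Write $W^kX$ for the Sobolev spaces built on $X$, and $W^k_0X$ for the closure of $C_c^\infty$ in $W^kX$. Let $X_\sigma$ and $V_X$ be the closures of $C^\infty_{c,\sigma}(\Omega)$ in $X$ and $W^1X$. Let $G_X$ be the space of gradients in $X$. When $X=X_\sigma\oplus G_X$, with projection $P$ onto $X_\sigma$, the Stokes operator is
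$$Au=-\Delta u+\nabla p,\qquad D(A)=\{u\in V_X:\ -\Delta u+\nabla p\in X_\sigma\text{ for some distribution }p\}.$$
Put $S_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and
$$\mathcal I=\{b:\ |\beta_i|<\sqrt{\mu_1(\Sigma_i)}\text{ for all }i\}.$$

### 1.2 Earlier results

For $b=0$ and $C^{1,1}$ boundaries, Farwig and Ri proved maximal regularity in case (M) [FR1] and a bounded $H^\infty$-calculus in $L^q$ for several ends [FR2]. Farwig [Fa] proved the exponentially weighted Helmholtz decomposition on straight cylinders.

For $b\neq0$, the strongest statements I know are those of Ri and Farwig [RF]. In case (M) with $0<|\beta|<\sqrt{\mu_1}$, they state resolvent estimates, maximal regularity on $\mathbb R_+$, and decay at every rate below $\mu_1-\beta^2$. For several $C^{1,1}$ ends with $0<\beta_i<\sqrt{\mu_1(\Sigma_i)}$, they state exponential decay and maximal regularity in $L^q_b$.

On bounded Lipschitz domains, resolvent estimates are due to Shen [Sh1, Sh2] and the $H^\infty$-calculus to Kunstmann and Weis [KW]. On bounded $C^1$ domains, resolvent estimates are due to Geng and Shen [GS] and maximal regularity to Liang [Li]. On uniformly $C^3$ domains without weights, the Helmholtz decomposition implies maximal regularity and an $H^\infty$-calculus [GHHS, GK].

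### 1.3 New results

**Theorem 1.** *Assume that either*

*(a) $b\in\mathcal I$, or*

*(b) $\Omega=\Sigma\times\mathbb R$ carries the weight $e^{\beta z}$, where $\beta\in\mathbb R$ and $\beta^2\notin\{\mu_1,\mu_2,\dots\}$.*

*Then the following hold for every admissible $Y$.*

1. *$X=X_\sigma\oplus G_X$. The spectrum $\sigma_b$ of $A$ does not depend on $Y$, and $\sigma_b\setminus S_\theta$ is bounded for every $\theta>0$.*

2. *Let $\mathcal C\subset\mathbb C\setminus(-\sigma_b)$ be closed in $\mathbb C$, with $\mathcal C\setminus S_\theta$ bounded for some $\theta<\pi$. For $\lambda\in\mathcal C$ and $f\in X$, the equation $\lambda u-\Delta u+\nabla p=f$ has a unique solution $u\in V_X$, and*
$$(1+|\lambda|)\|u\|_X+(1+|\lambda|)^{1/2}\|\nabla u\|_X\le C\|f\|_X .$$
*In cases (W) and (M), also $\|\nabla^2u\|_X+\|\nabla p\|_X\le C\|f\|_X$ and $D(A)=W^2X\cap W^1_0X\cap X_\sigma$.*

3. *Let $\alpha<s(b):=\inf\operatorname{Re}\sigma_b$, and put $\vartheta=\sup_{\Lambda\in\sigma_b}|\arg(\Lambda-\alpha)|\in[0,\pi/2)$. Then $A-\alpha$ has a bounded $H^\infty(S_\theta)$-calculus for every $\theta\in(\vartheta,\pi)$.*

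4. *The operator $-A$ generates an analytic semigroup with growth bound exactly $-s(b)$. Let $1<\nu<\infty$. The solution of $u_t+Au=Pf$, $u(0)=0$, satisfies*
$$\|e^{\alpha t}(u,u_t,Au)\|_{L^\nu(\mathbb R_+;X)}\le C\|e^{\alpha t}f\|_{L^\nu(\mathbb R_+;X)}\quad\text{for all }f$$
*if and only if $\alpha<s(b)$.*

*The constants depend on $w$ or $\omega$ only through a bound for the Muckenhoupt constant.*

**Theorem 2 (optimality of the weights).** *Let $\Omega$ be $C^{1,1}$, and let $Y$ be $L^q$ or of type (M). Suppose that either*

*(i) $\beta_i^2=\mu_k(\Sigma_i)$ for some $i$ and some $k\ge1$, or*

*(ii) all $\beta_i\ge0$, and $\beta_i>\sqrt{\mu_1(\Sigma_i)}$ for some $i$.*

*Then there is no $C$ such that, for all large $\lambda>0$ and all $f\in X$, the equation $\lambda u-\Delta u+\nabla p=f$ has a solution $u\in X_\sigma$ with $\lambda\|u\|_X\le C\|f\|_X$.*

Thus (b) is optimal for straight cylinders, and (a) is optimal among nonnegative exponents.

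Write $s_\Sigma(\beta)$ for $s(b)$ on the straight cylinder. For $t\ge0$ let $\|v\|_{(t)}^2=\|\nabla'v\|_{L^2(\Sigma)}^2+t\|v\|_{L^2(\Sigma)}^2$. Let $\gamma_t$ be the largest number such that every $g\in H^1_0(\Sigma)$ of mean zero can be written as
$$g=\operatorname{div}'v,\qquad v\in H_0^1(\Sigma)^{n-1},\qquad \gamma_t\|v\|_{(t)}\le\|g\|_{(t)}.$$
Put $\gamma=\gamma(\Sigma)=\inf_{t\ge0}\gamma_t$.

**Theorem 3 (the decay rate).**

1. *Under (b) with $\beta\ne0$, the spectrum is the set $\mathcal M_\beta(\Sigma)$ of those $\Lambda$ for which*
$$(\eta^2-\Delta')u+(\nabla'p,i\eta p)=\Lambda u,\qquad \operatorname{div}'u'+i\eta u_n=0\tag{1}$$
*has a solution $0\neq u\in H^1_0(\Sigma)^n$, $p\in L^2(\Sigma)$, for some $\eta\in\mathbb R+i\beta$.*

2. *We have $0<\gamma\le\sqrt{\mu_1}$. On $|\beta|<\sqrt{\mu_1}$ the function $s_\Sigma$ is even and concave, and*
$$s_\Sigma(\beta)\ge\alpha_0\frac{\gamma-2|\beta|}{\gamma+2|\beta|}-\beta^2>\frac{\alpha_0}4\qquad\text{if }|\beta|\le\gamma/4,\tag{2}$$
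$$s_\Sigma(\beta)\le-\gamma^2\qquad\text{if }\gamma\le|\beta|<\sqrt{\mu_1}.\tag{3}$$

3. *For general $\Omega$ and $b\in\mathcal I$,*
$$s(b)=\min\big(\{s(0)\}\cup\{s_{\Sigma_i}(\beta_i):\beta_i\ne0\}\big),\qquad s(0)>0.$$

*Consequently there are thresholds $\beta_*(\Sigma)\in(\gamma/4,\gamma]$ such that, for $b\in\mathcal I$, the semigroup decays exponentially if and only if $|\beta_i|<\beta_*(\Sigma_i)$ for all $i$.*

Since $\alpha_0>\mu_1$, the bound (2) exceeds the rate $\mu_1-\beta^2$ of [RF] for every $\Sigma$ when $\beta$ is small. Decay on the whole range $|\beta|<\sqrt{\mu_1}$ does not hold in general.

**Theorem 4.** *For $0<\varepsilon<1/2$, the smooth domain*
$$\Sigma^\varepsilon=\{(y_1,y'')\in\mathbb R\times\mathbb R^{n-2}:\ |y''|^2<(\varepsilon^2+y_1^2)(1-y_1^2)\}$$
*satisfies $\gamma^2\le C_n\varepsilon\mu_1$. Hence the Stokes semigroup on $\Sigma^\varepsilon\times\mathbb R$ grows exponentially whenever $C_n\varepsilon\mu_1\le\beta^2<\mu_1$.*

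So Theorems 2.1 and 2.3 and Corollary 2.2 of [RF] are false as stated. By Theorem 3(3), so are their versions for several ends. Section 8 identifies the faulty step. Theorems 1 and 3 both correct and extend those statements, and no result of [RF] is used below.

The localization with a decaying pressure term follows ideas of [GHHS, TW]. Lemma 5 adapts the comparison argument of [KW]. Lemma 7(i) is the Combes–Thomas argument; compare [Ja]. Only case (C) relies on a preprint, namely [Li].

## 2. Tools on bounded domains

Let $D$ be a bounded domain of the same regularity as $\Omega$. Let $P_D$ and $A_D$ be its Helmholtz projection and Stokes operator, and put $R_D(\lambda)=(\lambda+A_D)^{-1}P_D$. Fix $\theta<\pi$.

We use the following known facts in cases (L), (C) and (W). In case (L) they hold on an open interval of exponents containing the stated closed one. In case (W) the constants depend on $w$ only through a bound for $[w]_{A_q}$.

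**(F1)** $P_D$ is a bounded projection of $Y(D)$ onto the closure of $C^\infty_{c,\sigma}(D)$, along the gradients [FMM, Fr].

**(F2)** The family $\{(1+|\lambda|)R_D(\lambda):\lambda\in S_\theta\cup\{0\}\}$ is $\mathcal R$-bounded on $Y(D)$. That is, the diagonal operators formed from it are uniformly bounded on $Y(D;\ell^2)$. Moreover, $R_D(\lambda):Y\to W_0^1Y$ has norm at most $C(1+|\lambda|)^{-1/2}$. In case (W), $\nabla^2R_D(\lambda)$ is uniformly bounded on $Y$. See [Sh1, KW, To] for (L), [Li, Theorem 1.1 and Corollary 1.2] for (C), and [Fr] for (W).

**(F3)** If $L^c$ is admissible, then $\|\nabla R_D(0)f\|_{L^c}\le C\|f\|_{W^{-1,c}}$. See [MW; To, §3] for (L) and [GSS] otherwise.

**(F4)** In $L^2$, the projection $P_D$ maps $H^{1/4}(D)$ boundedly into $D(A_D^{1/8})$ [MM].

**(F5)** Every bounded Lipschitz domain $U$ has a linear Bogovskii operator $\mathcal B_U:C_c^\infty(U)\to C_c^\infty(U)^n$ with $\operatorname{div}\mathcal B_Ug=g$ when $\int g=0$. It is the restriction of a pseudodifferential operator of order $-1$ [Ga, §III.3; CM]. Hence it is bounded $Y\to W^1_0Y$ and $W^1_0Y\to W^2_0Y$, and $\mathcal B_U^t$ is bounded $L^2\to H^1$. By duality, $\|p\|_Y\le C\|\nabla p\|_{(W_0^1Y')^*}$ when $\int_Up=0$.

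We also use two standard principles; see [GR] for the weighted theory.

*Interpolation.* Suppose a family of operators is uniformly bounded on each of the spaces above. If one of them has $L^2$ norm at most $\epsilon\le1$, then its norm on $Y$ is at most $C\epsilon^\delta$, where $\delta>0$ is independent of the operator. For $L^q$ this is the Riesz–Thorin theorem. For $L^q(w)$, interpolate further between $L^q$ and $L^q(w^{1+\kappa})$, where $w^{1+\kappa}\in A_q$ and $\kappa>0$ depends only on the bound for $[w]_{A_q}$. The same applies to $\ell^2$-valued functions.

*Extrapolation.* If $v\in A_r(\mathbb R)$, then $\omega\otimes v\in A_r(\mathbb R^n)$. By Rubio de Francia's theorem in the variable $z$, a bound on $L^r(\omega\otimes v)$ for all $v$ with $[v]_{A_r}\le c(q,r)$ gives a bound on $L^q(L^r_\omega)$. So every operator bound on $D$ in case (W) carries over to case (M). Statements about ranges carry over too, since $L^c(D)$ is densely embedded in $Y(D)$ for large $c$.

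**Lemma 5.** *For admissible $Y$ and $0<\theta<\pi$, we have $\|h(A_D)P_D\|_{Y\to Y}\le C\|h\|_{H^\infty(S_\theta)}$.*

*Proof.* By extrapolation we may omit case (M). Let $\varphi(x)=x(1+x)^{-2}$ and $\Phi_k=\varphi(\tau4^{-k}A_D)P_D$, for $k\in\mathbb Z$ and $\tau\in[1,4]$. These operators act on functions on $\mathbb R^n$ by restriction and zero extension. By Cauchy's formula and (F2), the families $\{\Phi_k\}$ and $\{h(A_D)\Phi_k\}$ have $\mathcal R$-bounds $C$ and $C\|h\|_\infty$.

Let $\Delta_l$, $l\ge0$, be inhomogeneous Littlewood–Paley operators. Let $\tilde\Delta_l$ be enlarged ones, so that $\sum\Delta_l\tilde\Delta_l=1$. By (F4) and the spectral theorem,
$$\|\Phi_kg\|_2\le C2^{-k/4}\|g\|_{H^{1/4}},\qquad\|\Phi_kg\|_{H^1(\mathbb R^n)}\le C2^k\|g\|_2 .$$
The first bound and the dual of the second give $\|\Phi_k\Delta_l\|_{2\to2}\le C2^{-|k-l|/4}$.

By interpolation, $(f_l)_l\mapsto(\Phi_{l+j}\Delta_lf_l)_l$ has norm at most $C2^{-\delta|j|}$ on $Y(\ell^2)$. Take $f_l=\tilde\Delta_lf$, sum over $j\in\mathbb Z$, and use the weighted Littlewood–Paley inequality. This gives $\|(\Phi_kf)_k\|_{Y(\ell^2)}\le C\|f\|_Y$, and likewise in $Y'$. For test functions $f,g$, the spectral theorem now gives
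$$|\langle h(A_D)P_Df,g\rangle|=c\,\Big|\int_1^4\sum_k\langle h(A_D)\Phi_k\,\Phi_kf,\Phi_kg\rangle\frac{d\tau}\tau\Big|\le C\|h\|_\infty\|f\|_Y\|g\|_{Y'}.\qquad\square$$

## 3. Localization

### 3.1 Cells and cut-offs

The *cells* of $\Omega$ are $\Omega_0$ and the slabs $\Sigma_i\times(k,k+1)$, $k=0,1,\dots$. Let $d(Q,Q')$ be the distance in their adjacency graph. Then $\|f\|_X^q=\sum_Q\|1_Qf\|_X^q$.

For each admissible $Y$ there are an admissible $L^a$ with $a\le2$ and numbers $c_Q>0$ such that
$$C^{-1}c_Q\|f\|_{L^a(Q)}\le\|1_Qf\|_Y\le Cc_Q\|f\|_{L^{a'}(Q)},\qquad c_Q/c_{Q'}\le C(1+d(Q,Q'))^C.\tag{4}$$
In case (W), take $c_Q=w(B_Q)^{1/q}$ for a ball $B_Q\supset Q$ of fixed radius, and use the reverse Hölder and doubling properties. In the other cases $c_Q$ is independent of $Q$.

Call $u$ *solenoidal* if $\langle u,\nabla\phi\rangle=0$ for all $\phi\in W^{1,\infty}(\Omega)$ whose gradient has bounded support. This means zero divergence, zero normal trace and zero flux through each end.

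A *cut-off* is a smooth function $\chi$ that is constant on $\Omega_0$ and depends only on $z$ in each end. We require that $\chi'=\partial_z\chi$ have bounded support and vanish near the integers. Put $\mathcal Bg=\sum_Q\mathcal B_Q(1_Qg)$, summed over the slabs, using translates of one operator in each end. Define
$$T_\chi u=\chi u-\mathcal B(\chi'u_n).$$
If $u$ is solenoidal, then $\chi'u_n$ has mean zero on each slab, so $T_\chi u$ is solenoidal. If also $u$ has zero boundary values and $(\lambda-\Delta)u+\nabla p=f$ near $\operatorname{supp}\chi$, then
$$(\lambda-\Delta)T_\chi u+\nabla(\chi p)=\chi f-\lambda\mathcal B(\chi'u_n)+C_\chi(u,p),\tag{5}$$
where
$$C_\chi(u,p)=-2\chi'\partial_zu-\chi''u+\chi'p\,e_n+\Delta\mathcal B(\chi'u_n).$$
The term $C_\chi(u,p)$ is supported in the slabs meeting $\operatorname{supp}\chi'$. By (F5), its $Y$-norm is controlled by those of $u,\nabla u,p$ on these slabs.

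For $j=(i,k)$ with $k\ge3$, choose the following objects in $\Omega_i$, as translates in $k$:

- cut-offs $\chi_j$ supported in $|z-k|<1$, whose sum is 1 for $z\ge3$;
- cut-offs $\zeta_j$ supported in $|z-k|<2$ and equal to 1 on $|z-k|\le1$;
- domains $D_j$ between $\{|z-k|<2\}$ and $\{|z-k|<3\}$, as regular as $\Omega$.

Add an index $j=0$, with $\chi_0=1-\sum_{j\neq0}\chi_j$. Let $\zeta_0$ equal 1 for $z\le3$ and be supported in $z<4$. Choose $D_0$ between $\{z<4\}$ and $\{z<5\}$.

In the Lipschitz case the $D_j$ can be cut off flat. In the smoother cases, cap them by $\{\rho(y)>g(z)\}$. Here $\rho$ is a defining function of $\Sigma_i$, and $g\ge0$ is smooth with $g'\ne0$ wherever $g>0$.

Write $P_j,A_j,R_j$ for the operators of $D_j$, combined with restriction and zero extension. Up to translation there are finitely many $D_j$, so the constants of Section 2 are uniform in $j$. We have
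$$\sum_jT_{\chi_j}=1,\qquad T_{\zeta_j}T_{\chi_j}=T_{\chi_j}.$$

**Lemma 6.** *The space $X_\sigma$ consists of all solenoidal fields in $X$, and $V_X=X_\sigma\cap W_0^1X$. The spaces $X_\sigma$ and $G_{X'}$ are each other's annihilators.*

*Proof.* Elements of $X_\sigma$ are clearly solenoidal. If $u\in X$ is solenoidal, then $u=\sum T_{\chi_j}u$ converges in $X$. Each term $v=T_{\chi_j}u$ satisfies $P_jv=v$, so $v\in X_\sigma$ by (F1).

If also $u\in W_0^1X$, the series converges in $W^1X$. Approximate $v$ in $W^1Y$ by $v_l\in C_c^\infty(D_j)$. Then $v_l-\mathcal B_{D_j}\operatorname{div}v_l\in C^\infty_{c,\sigma}$ also tends to $v$. The last assertion follows from de Rham's theorem and reflexivity. $\square$

In particular, if $X=X_\sigma+G_X$ and $X'=X'_\sigma+G_{X'}$, then both sums are direct and the two projections are transposes of each other.

### 3.2 Off-diagonal decay

Call $T$ *local* if it acts consistently and boundedly on all admissible spaces, and $1_QT1_{Q'}=0$ when $d(Q,Q')$ exceeds a fixed number. Local operators are bounded on every $Y_b$, and their transposes are local. Call a local operator *smoothing* if it is bounded $L^a\to L^c$ whenever both spaces are admissible and $0\le1/a-1/c\le1/n$.

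Let $\mathcal E(X)$ be the algebra of bounded operators $T$ on $X$ such that, for some $C,\epsilon>0$,
$$\|1_QT1_{Q'}\|_{X\to X}\le Ce^{-\epsilon d(Q,Q')}.$$
By Schur's test, these block bounds themselves imply boundedness.

**Lemma 7.** *(i) If $T\in\mathcal E(X)$ is invertible, then $T^{-1}\in\mathcal E(X)$.*

*(ii) Let $X=Y_b$ and $\tilde X=\tilde Y_b$, with $Y,\tilde Y$ admissible. Suppose that $R\in\mathcal E(X)$ satisfies*
$$R=J+RK,\qquad R=J^t+K^tR,$$
*with $J$ local and $K$ smoothing. Then $R|_{X\cap\tilde X}$ extends to an element of $\mathcal E(\tilde X)$.*

*The resulting constants depend only on those in the hypotheses and in (4), and in (i) on $\|T^{-1}\|$.*

*Proof.* (i) Let $\phi$ be real, bounded and constant on cells, with jumps at most $\kappa$ between adjacent cells. For small $\kappa$, Schur's test gives $\|e^\phi Te^{-\phi}-T\|\le C\kappa$. Hence $\|e^\phi T^{-1}e^{-\phi}\|\le2\|T^{-1}\|$ for a fixed small $\kappa$. Now take $\phi=\kappa\min\{d(\cdot,Q'),d(Q,Q')\}$.

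(ii) Put $J_n=J(1+K+\dots+K^{n-1})$. Iterating both identities gives
$$R=J_n+J_n^tK^n+(K^t)^nRK^n.$$
The first two terms are local. Choose $a$ so that (4) holds for both $Y$ and $\tilde Y$. By (4), the blocks of $e^{\psi_b}Re^{-\psi_b}$ decay exponentially as maps $L^{a'}(Q')\to L^a(Q)$.

Both $K^n$ and $(K^t)^n$ are local and map $L^a$ to $L^{a'}$. So the blocks of the third term, conjugated by $e^{\psi_b}$, decay exponentially as maps $L^a(Q')\to L^{a'}(Q)$. Apply (4) for $\tilde Y$. The exponential decay absorbs the polynomial factors. $\square$

## 4. The Helmholtz decomposition

Assume (a) or (b). Both assumptions are invariant under $b\mapsto-b$, so every argument applies to $X$ and to $X'$.

**Step 1: $L^2_b$ under (a).** Let $f\in C_c^\infty$, and let $\nabla p$ be its orthogonal projection onto $G_{L^2}$. Put $\tau=\max_i|\beta_i|/\sqrt{\mu_1(\Sigma_i)}<1$. Let $\psi=\beta_i\min(z,N)$ on $\Omega_i$ and $\psi=0$ on $\Omega_0$. Let $p_0(z)$ be the cross-sectional mean of $p$. Define $\phi=p$ on $\Omega_0$, and on each end
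$$\phi=e^{2\psi}(p-p_0)+p_0(0)+\int_0^ze^{2\psi}p_0' .$$
Then $\nabla\phi=e^{2\psi}(\nabla p+2\psi'(p-p_0)e_n)\in G_{L^2}$. On each cross-section, Poincaré's inequality gives
$$2|\psi'|\,\|p-p_0\|_2\|\partial_zp\|_2\le2\tau\|\nabla'p\|_2\|\partial_zp\|_2\le\tau\|\nabla p\|_2^2.$$
Since $f-\nabla p\perp\nabla\phi$, we obtain
$$(1-\tau)\|e^\psi\nabla p\|_2\le(1+2\tau)\|e^\psi f\|_2.$$
Let $N\to\infty$. By density and Lemma 6, the decomposition holds in $L^2_b$. The projections for different $b\in\mathcal I$ are consistent, since they agree on $C_c^\infty$.

**Step 2: $L_b^2$ under (b).** By Step 1 we may assume $\beta\ne0$. Multiply by $e^{\beta z}$ and take the Fourier transform in $z$. Then $\partial_z$ becomes $i\eta$, with $\eta=\xi+i\beta$. Assumption (b) gives
$$|\eta^2+\mu_k|\ge c(1+\xi^2+\mu_k)\qquad(\xi\in\mathbb R,\ k\ge0).$$
Let $(\cdot,\cdot)$ be the inner product of $L^2(\Sigma)$. Expansion in Neumann eigenfunctions solves
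$$(\nabla'p,\nabla'\phi)+\eta^2(p,\phi)=(f',\nabla'\phi)-i\eta(f_n,\phi)\qquad(\phi\in H^1(\Sigma)),$$
with $\|(\nabla'p,i\eta p)\|_2\le C\|f\|_2$ uniformly in $\xi$. The field corresponding to $f-(\nabla'p,i\eta p)$ has zero divergence and normal trace. Taking $\phi=1$ shows that it has zero flux. Plancherel's theorem and Lemma 6 give the decomposition.

**Step 3: $P\in\mathcal E(L^2_b)$.** The operator $\Pi_1=\sum_jP_jT_{\chi_j}$ is local, maps into the solenoidal fields, and fixes them. Hence $\Pi_2=1-\Pi_1^t$ is a local projection onto the gradients.

The two ranges add up to $L_b^2$. Therefore $M=\Pi_1\Pi_1^*+\Pi_2\Pi_2^*$ is invertible, where $*$ is the adjoint in the Hilbert space $L^2_b$. Since $PM=\Pi_1\Pi_1^*$, Lemma 7(i) gives $P\in\mathcal E(L^2_b)$.

**Step 4: general $X$.** On $D_j$ write $f=P_jf+\nabla p_j$, with $p_j$ of mean zero. Multiplying by $\chi_j$ and summing gives $f=Jf+\nabla\sum\chi_jp_j+Kf$, where
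$$Jf=\sum_jT_{\chi_j}P_jf,\qquad Kf=\sum_j\big[\mathcal B(\chi_j'(P_jf)_n)-\chi_j'p_je_n\big].$$
The operator $J$ is local with solenoidal values. The operator $K$ is smoothing by Sobolev's embedding.

Thus $P=J+PK$ on $L^2_{\pm b}$, and transposition gives $P=J^t+K^tP$. By Lemma 7(ii), $P$ extends to an element of $\mathcal E(X)$, and likewise for $X'$. By density, $Pf$ is solenoidal and $f-Pf$ is a gradient. Lemma 6 gives $X=X_\sigma\oplus G_X$.

## 5. Proof of Theorem 1

**Step 1: large $\lambda$.** Let $\lambda\in S_\theta$ with $|\lambda|\ge1$. For $g\in Y(D_j)$, put $u=R_j(\lambda)g$. Let $p$ have mean zero and satisfy $-\Delta u+\nabla p=A_ju$. Define
$$E_j(\lambda)g=\mathcal B(\zeta_j'(A_ju)_n)+C_{\zeta_j}(u,p).$$
By (F2) and (F5), these operators are uniformly bounded on each space of Section 2.

In $L^2$, (F4) gives, for $v\in H^1(D_j)$,
$$|\langle A_ju,v\rangle|=|\langle A_j^{7/8}u,A_j^{1/8}P_jv\rangle|\le C|\lambda|^{-1/8}\|g\|_2\|v\|_{H^1}.$$
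Also $\|u\|_{H^1}\le C|\lambda|^{-1/2}\|g\|_2$. By (F5), both $\|p\|_2$ and $\|\mathcal B(\zeta_j'(A_ju)_n)\|_2$ are at most $C|\lambda|^{-1/8}\|g\|_2$. Interpolation, followed by extrapolation in case (M), yields
$$\|E_j(\lambda)\|_{Y\to Y}\le C|\lambda|^{-\delta}\qquad\text{for some }\delta\in(0,1).$$

Define local operators
$$Z(\lambda)=\sum_jT_{\zeta_j}R_j(\lambda)T_{\chi_j},\qquad E(\lambda)=\sum_jE_j(\lambda)T_{\chi_j}.$$
By bounded overlap, $\|E(\lambda)\|_{X\to X}\le C|\lambda|^{-\delta}$. For the same reason $Z(\lambda)$ maps $X$ into $V_X$ and inherits the norm estimates in (F2).

Let $f\in X_\sigma$ and $g=T_{\chi_j}f$. Then $P_jg=g$ and $\zeta_j'g=0$, so $\zeta_j'A_ju=-\lambda\zeta_j'u$. Summing (5) over $j$ gives
$$(\lambda+A)Z(\lambda)f=f+PE(\lambda)f.$$
Hence $\lambda+A$ is onto for large $\lambda\in S_\theta$. The same holds for the Stokes operator $A'$ in $X'$. Since
$$\langle Au,v\rangle=\langle\nabla u,\nabla v\rangle=\langle u,A'v\rangle\qquad(u\in D(A),\ v\in D(A')),\tag{6}$$
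both operators $\lambda+A$ and $\lambda+A'$ are also injective. Therefore
$$R(\lambda):=(\lambda+A)^{-1}P=Z(\lambda)(1+PE(\lambda))^{-1}P.\tag{7}$$

This proves the estimates of part 2 for large $\lambda$. It also shows that the spectrum is bounded outside each sector around $\mathbb R_+$. The operator $A$ is closed and densely defined, and $A'$ is its transpose.

By Lemma 7(i), $R(\lambda)\in\mathcal E(X)$. The Neumann series in (7) shows that these resolvents are consistent on any two spaces on which $P$ is consistent. This covers different $Y$ with the same $b$, and different $b\in\mathcal I$.

**Step 2: bounded $\lambda$.** Let $X=Y_b$ and $\tilde X=\tilde Y_b$, and fix $\lambda_0>0$ large enough for both. In either space, $\lambda+A$ is invertible if and only if $1+(\lambda-\lambda_0)R(\lambda_0)$ is invertible. In that case
$$\big(1+(\lambda-\lambda_0)R(\lambda_0)\big)^{-1}=1-(\lambda-\lambda_0)R(\lambda).\tag{8}$$
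Suppose that $\lambda+A$ is invertible in $X_\sigma$. Then $R(\lambda)\in\mathcal E(X)$ by Lemma 7(i).

Let $u_j=R_j(0)f$, and let $p_j$ have mean zero with $-\Delta u_j+\nabla p_j=f$ in $D_j$. Put
$$Jf=\sum_jT_{\chi_j}u_j,\qquad Kf=-\lambda Jf-\sum_jC_{\chi_j}(u_j,p_j).$$
The operator $J$ is local. The operator $K$ is smoothing by (F3), (F5), and the embedding $L^a\subset W^{-1,c}$ for $1/a-1/c\le1/n$.

Identity (5), used with spectral parameter zero, gives $(\lambda+A)J=P(1-K)$. Hence $R(\lambda)=J+R(\lambda)K$. Transposing the same identity in $X'$ gives $R(\lambda)=J^t+K^tR(\lambda)$.

By Lemma 7(ii), $R(\lambda)$ extends boundedly to $\tilde X$. By density, (8) holds there too. So $\lambda+A$ is invertible in $\tilde X_\sigma$. Interchanging the two spaces completes part 1.

Now start this argument from $L^2_b$. The resulting bound is uniform on compact subsets of $\mathbb C\setminus(-\sigma_b)$, and has the stated dependence on the Muckenhoupt weight. The derivative bounds follow from
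$$R(\lambda)=R(\lambda_0)\big(1-(\lambda-\lambda_0)R(\lambda)\big).$$
The pressure bound follows from the equation, and the description of $D(A)$ from Lemma 6. This completes part 2.

**Step 3: the functional calculus.** Part 1 gives $\vartheta<\pi/2$. Let $\vartheta<\theta'<\theta$ and $\Gamma=\partial S_{\theta'}$. By (7), the resolvent identity and part 2,
$$\|(\lambda+A-\alpha)^{-1}-Z(\lambda)\|_{X_\sigma\to X}\le C(1+|\lambda|)^{-1-\delta}\qquad(\lambda\in-\Gamma).$$
The right side is integrable. Let $h\in H^\infty(S_\theta)$ decay like a power at $0$ and $\infty$. Cauchy's formula gives
$$\Big\|h(A-\alpha)-\sum_jT_{\zeta_j}h(A_j)P_jT_{\chi_j}\Big\|_{X_\sigma\to X}\le C\|h\|_\infty .$$
By Lemma 5 and bounded overlap, the sum has norm at most $C\|h\|_\infty$. This proves part 3.

**Step 4: the evolution problem.** Analyticity follows from part 2. For analytic semigroups the growth bound equals the spectral bound, here $-s(b)$.

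The space $X_\sigma$ is UMD, with constant independent of the weights. For $\alpha<s(b)$, part 3 and the Dore–Venni theorem [DV] give maximal regularity of the invertible operator $A-\alpha$. Apply this to $e^{\alpha t}u$.

Conversely, by Datko's theorem [ABHN, Theorem 5.1.2], the estimate in part 4 forces $e^{-t(A-\alpha)}$ to decay exponentially. Hence $\alpha<s(b)$. $\square$

## 6. Proof of Theorem 2

Suppose that such solutions $u_\lambda$ exist. Along a sequence $\lambda\to\infty$, the fields $\lambda u_\lambda$ converge weakly to some $g\in X_\sigma$ with $\|g\|_X\le C\|f\|_X$. For $\phi\in C^\infty_{c,\sigma}$,
$$\langle f-\lambda u_\lambda,\phi\rangle=-\langle u_\lambda,\Delta\phi\rangle\to0.$$
So $f-g\in G_X$. For $h_1\in G_{X'}$ and $h_2\in X'_\sigma$ we get $\langle f,h_1\rangle=\langle f-g,h_1-h_2\rangle$. Therefore
$$\|h_1\|_{X'}\le(1+C)\|h_1-h_2\|_{X'}.\tag{9}$$

Let $\phi_k$ be a Neumann eigenfunction of $\Sigma_i$ with $k\ge1$. It lies in $W^{1,\infty}$ and has mean zero. For $H=e^{\pm\sqrt{\mu_k}z}\phi_k(y)$, the field $\nabla H$ is solenoidal on $\Sigma_i\times\mathbb R$. For a cut-off $\chi$ supported in $\Omega_i$, put
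$$h_1=\nabla(\chi H),\qquad h_2=T_\chi\nabla H.$$

(i) Choose the sign so that $H=e^{\beta_iz}\phi_k$. Let $\chi=\chi^N$ equal 1 on $2\le z\le N$, with support in $1<z<N+1$ and fixed transition profiles. The field $e^{-\beta_iz}\nabla H$ is independent of $z$. Hence $\|h_1\|_{X'}\to\infty$ as $N\to\infty$. The difference $h_1-h_2$ is supported in two slabs and stays bounded in $X'$. This contradicts (9).

(ii) Take $H=e^{\sqrt{\mu_1}z}\phi_1$, and let $\chi$ equal 1 for $z\ge2$ in $\Omega_i$. Then $h_1\in G_{X'}$ and $h_2\in X'_\sigma$, while $h_1-h_2\in Y'$ has bounded support.

By Theorem 1 with $b=0$, write $h_1-h_2=g_1+g_2$ with $g_1\in G_{Y'}$ and $g_2\in Y'_\sigma$. Since all exponents are nonnegative, $Y'\subset X'$. Apply (9) to the equal fields $h_1-g_1$ and $h_2+g_2$. It gives $h_1=g_1\in Y'$, which is impossible because $h_1$ grows exponentially. $\square$

## 7. Proof of Theorem 3

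**Step 1: concavity.** For $b\in\mathcal I$, the operators $e^{-tA}P$ on the spaces $L^2_b$ are consistent. By Stein–Weiss interpolation, $\log\|e^{-tA}P\|_{L^2_b\to L^2_b}$ is convex in $b$. Dividing by $t$ and letting $t\to\infty$ shows that $s$ is concave on $\mathcal I$. By duality $s(-b)=s(b)$, so $s(b)\le s(0)$.

For $b=0$ the operator on $L^2_\sigma$ is self-adjoint. Poincaré's inequality gives $0<s(0)<\infty$ and $s_\Sigma(0)\ge\alpha_0$. In particular, $s_\Sigma$ is continuous and nonincreasing on $[0,\sqrt{\mu_1})$.

**Step 2: the spectrum.** For any $\Omega$ and $b$ as in Theorem 1, we claim that
$$\mathcal M_{\beta_i}(\Sigma_i)\subset\sigma_b\qquad\text{if }\beta_i\ne0.\tag{10}$$
Given a solution of (1), the field $U=e^{i\eta z}u(y)$ is solenoidal and solves $-\Delta U+\nabla(e^{i\eta z}p)=\Lambda U$. Moreover, $e^{\beta_iz}|U|$ is independent of $z$. With $\chi^N$ from Section 6, $\|T_{\chi^N}U\|_{L^2_b}\to\infty$, while $(A-\Lambda)T_{\chi^N}U$ stays bounded by (5). This proves (10).

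For the reverse inclusion on the straight cylinder, let $\eta=\xi+i\beta$ with $\beta\neq0$, and put
$$V_\eta=\{u\in H_0^1(\Sigma)^n:\operatorname{div}'u'+i\eta u_n=0\},$$
$$a_\eta(u,v)=(\eta^2-\Lambda)(u,v)+(\nabla'u,\nabla'v).$$
Elements of $V_\eta$ satisfy $\int u_n=0$. By (F5) on $\Sigma$, the map $v\mapsto\operatorname{div}'v'+i\bar\eta v_n$ sends $H_0^1$ onto $L^2$. Therefore (1) is equivalent to
$$u\in V_\eta,\qquad a_\eta(u,v)=0\quad\text{for all }v\in V_{\bar\eta}.\tag{11}$$

Let $\Lambda\notin\mathcal M_\beta(\Sigma)$. The map $Iu=u-2\beta(\mathcal B_\Sigma u_n,0)$ is an isomorphism $V_\eta\to V_{\bar\eta}$, and $u\mapsto Iu-u$ is compact in $H_0^1$. So $a_\eta(u,Iv)$ is a compact perturbation of a coercive form on $V_\eta$. By the Fredholm alternative, $a_\eta$ is invertible as a form on $V_\eta\times V_{\bar\eta}$.

The inverse is bounded locally uniformly in $\xi$. Indeed, $u\mapsto(u',i\eta u_n)$ identifies $V_\eta$ with a fixed space, and similarly for $V_{\bar\eta}$. After these identifications the form depends continuously on $\xi$.

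For large $|\xi|$, use the isometry $u\mapsto v=(u',(\eta/\bar\eta)u_n)$ of $V_\eta$ onto $V_{\bar\eta}$. Since $\eta/\bar\eta\to1$,
$$\operatorname{Re}a_\eta(u,v)\ge\tfrac12\big(|\eta|^2\|u\|_2^2+\|\nabla'u\|_2^2\big).$$
Thus, for every $\xi$, the problem $a_\eta(u,v)=(f,v)$, $v\in V_{\bar\eta}$, has a unique solution $u\in V_\eta$. It satisfies $|\eta|\|u\|_2+\|\nabla'u\|_2\le C\|f\|_2$ uniformly in $\xi$. By Plancherel's theorem and Lemma 6, $A-\Lambda$ is invertible. This proves part 1.

**Step 3: bounds for $\gamma$.** If $\|\nabla'\mathcal B_\Sigma g\|_2\le\kappa\|g\|_2$, then Poincaré's inequality gives $\|\mathcal B_\Sigma g\|_{(t)}\le\kappa\alpha_0^{-1/2}\|g\|_{(t)}$. Hence $\gamma\ge\sqrt{\alpha_0}/\kappa>0$.

Normalize $\|\phi_1\|_2=1$. For $g$ and $v$ as in the definition of $\gamma_t$,
$$|(g,\phi_1)|=|(v,\nabla'\phi_1)|\le\sqrt{\mu_1}\,\gamma^{-1}t^{-1/2}\|g\|_{(t)}.$$
Let $t\to\infty$, and then let $g\to\phi_1$ in $L^2$. This gives $\gamma\le\sqrt{\mu_1}$.

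**Step 4: proof of (2).** The case $\beta=0$ is in Step 1. Let $0<\tau=2|\beta|/\gamma\le1/2$, and let $u\neq0$ solve (11). Put $k=\eta^2-\Lambda$ and $t=|k|$.

Choose $v\in H_0^1$ with $\operatorname{div}'v=-2\beta u_n$ and $\|v\|_{(t)}\le\tau\|u\|_{(t)}$. Then $u+(v,0)\in V_{\bar\eta}$. Testing (11) with this field gives
$$\big|k\|u\|_2^2+\|\nabla'u\|_2^2\big|\le\tau\|u\|_{(t)}^2.$$
Put $\rho=\|\nabla'u\|_2^2/\|u\|_2^2\ge\alpha_0$ and $\zeta=-k/\rho$. The inequality becomes $|1-\zeta|\le\tau(1+|\zeta|)$. It implies $|\zeta|\ge x_0:=(1-\tau)/(1+\tau)$ and
$$2\operatorname{Re}\zeta\ge F(|\zeta|),\qquad F(x)=1+x^2-\tau^2(1+x)^2.$$
For $\tau\le1/2$ the function $F$ increases on $[x_0,\infty)$, and $F(x_0)=2x_0$. Therefore
$$\operatorname{Re}\Lambda=\xi^2-\beta^2+\rho\operatorname{Re}\zeta\ge\alpha_0x_0-\beta^2.$$
Finally, $x_0\ge1/3$ and $\beta^2\le\mu_1/16<\alpha_0/16$. This proves (2).

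**Step 5: proof of (3).** Fix $t\ge0$. For $g$ of mean zero, let $B_tg\in H_0^1$ be the solution of $\operatorname{div}'v=g$ with least $\|\cdot\|_{(t)}$-norm. This linear operator is bounded from $L^2$ to $H_0^1$. It is therefore compact on the mean-zero subspace of $(H^1_0,\|\cdot\|_{(t)})$, and its norm $1/\gamma_t$ there is attained at some $g\ne0$.

Put $v=B_tg$. Then $\gamma_t^2(v,B_th)_{(t)}=(g,h)_{(t)}$ for all $h\in H^1_0$ of mean zero. By minimality, $v$ is orthogonal to the divergence-free fields of $H_0^1$. Hence
$$\gamma_t^2(v,\phi')_{(t)}=(g,\operatorname{div}'\phi')_{(t)}\qquad\text{whenever }\phi'\in H_0^1,\ \operatorname{div}'\phi'\in H_0^1.$$

Let $\eta=i\gamma_t$ and $u=(\gamma_tv,g)\in V_\eta$. Every $\phi\in V_{\bar\eta}$ satisfies $\operatorname{div}'\phi'=-\gamma_t\phi_n$, so
$$(u,\phi)_{(t)}=\gamma_t^{-1}(g,\operatorname{div}'\phi')_{(t)}+(g,\phi_n)_{(t)}=0.$$
This is (11) with $\Lambda=-t-\gamma_t^2$.

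If $\gamma<\beta<\sqrt{\mu_1}$, choose $t$ with $\gamma_t<\beta$. Then
$$s_\Sigma(\beta)\le s_\Sigma(\gamma_t)\le-t-\gamma_t^2\le-\gamma^2.$$
Continuity and evenness give (3).

**Step 6: several ends.** Let $s_*$ be the minimum in part 3. Step 1 and (10) give $s(b)\le s_*$. Let $\operatorname{Re}\Lambda<s_*$ and $f\in L^2_b$. We construct $u\in V_{L_b^2}$ with $(-\Lambda-\Delta)u+\nabla p=f$. All pressures below are in $L^2$ on each slab, by (F5).

For each $i$ with $\beta_i\ne0$, let $\varphi_i$ be a cut-off supported in $\Omega_i\cap\{z>1\}$ and equal to 1 for $z\ge2$. Solve the equation on $\Sigma_i\times\mathbb R$ with weight $e^{\beta_iz}$ and datum $1_{\Omega_i}f$, and apply $T_{\varphi_i}$. By (5), subtracting these fields reduces the problem to data vanishing for $z>2$ in these ends.

Such data lie in $L^2(\Omega)$. Since $\operatorname{Re}\Lambda<s(0)$, there is a solution $u\in V_{L^2}$. By (5), $T_{\varphi_i}u$ is the unweighted solution on $\Sigma_i\times\mathbb R$ for an $L^2$ datum of bounded support.

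We have $\operatorname{Re}\Lambda<s_{\Sigma_i}(\beta_i)\le s_{\Sigma_i}(0)$. The weighted and unweighted resolvents on this cylinder are thus Laplace transforms of consistent semigroups, so they agree on this datum. Hence $T_{\varphi_i}u$ and its gradient lie in the weighted space, and $u\in V_{L_b^2}$ by Lemma 6.

So $A-\Lambda$ is onto. The same argument applies to $-b$, and (6) gives injectivity. Thus $s(b)=s_*$.

The last assertion of the theorem follows with $\beta_*(\Sigma)=\sup\{\beta\in[0,\sqrt{\mu_1}):s_\Sigma(\beta)>0\}$. $\square$

## 8. Proof of Theorem 4

Write $\Sigma=\Sigma^\varepsilon$. Constants depend only on $n$.

**Lower bound for $\mu_1$.** For $u\in C^1(\overline\Sigma)$ and $\varepsilon/2\le\tau\le1$, put $u_\tau(y)=u(y_1,\tau y'')$. A change of variables gives $\|\partial_\tau u_\tau\|_{L^2(\Sigma)}\le C\tau^{-(n-2)/2}\|\nabla'u\|_{L^2(\Sigma)}$. Hence
$$\|u-u_{\varepsilon/2}\|_{L^2(\Sigma)}\le C\varepsilon^{-(n-2)/2}\|\nabla'u\|_{L^2(\Sigma)}.$$
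The map $y\mapsto(y_1,\varepsilon y''/2)$ sends $\Sigma$ into the ellipsoid $E=\{|y''|^2<\varepsilon^2(1-y_1^2)\}\subset\Sigma$. This ellipsoid is convex with diameter 2, so its Poincaré constant is bounded independently of $\varepsilon$. If $u_E$ is the mean of $u$ over $E$, then
$$\|u_{\varepsilon/2}-u_E\|_{L^2(\Sigma)}\le(2/\varepsilon)^{(n-2)/2}\|u-u_E\|_{L^2(E)}\le C\varepsilon^{-(n-2)/2}\|\nabla'u\|_{L^2(\Sigma)}.$$
Therefore $\mu_1\ge c\,\varepsilon^{n-2}$.

**Upper bound for $\gamma$.** Fix a smooth function $g$, odd in $y_1$, with $\int g\operatorname{sign}y_1=1$ and compact support in $\{|y_1|>1/2,\ |y''|^2<y_1^2(1-y_1^2)\}$. It belongs to $H_0^1(\Sigma)$ for every $\varepsilon$ and has mean zero.

The neck $N=\Sigma\cap\{|y_1|<\varepsilon\}$ has volume at most $C\varepsilon^{n-1}$, and its slices have radius at most $2\varepsilon$. So $\|v\|_{L^2(N)}\le C\varepsilon\|\nabla'v\|_2$ for $v\in H_0^1(\Sigma)$.

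If $\operatorname{div}'v=g$, test this equation with $\max(-1,\min(1,y_1/\varepsilon))$. We obtain
$$1=-\varepsilon^{-1}\int_Nv_1\le C\varepsilon^{(n-1)/2}\|\nabla'v\|_2.$$
Hence $\gamma^2\le\gamma_0^2\le C\varepsilon^{n-1}\le C_n\varepsilon\mu_1$. Exponential growth follows from (3) and Theorem 1(4). $\square$

**Remark.** Lemma 3.2 of [RF] applies the Lax–Milgram lemma to a sesquilinear form on $V_\eta\times V_\eta$. The pressure term $(\nabla'p,i\eta p)$ is orthogonal to $V_{\bar\eta}$, as in (11), and this space differs from $V_\eta$ when $\beta\ne0$. The results of [FR1, FR2] for $\beta=0$ are not affected.
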